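\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\sfl}{\mathrm{sf}}
\newcommand{\eps}{\epsilon}
\newcommand{\z}{\zeta}
\newcommand{\ga}{\gamma}
\newcommand{\w}{\omega}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\bf Wall Crossing and the Atiyah-Hitchin Metric\\ to All Instanton Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the integral equations of Gaiotto, Moore and Neitzke for ${\cal N}=2$ Yang-Mills theory with gauge group $SU(2)$ on $\mathbb{R}^3\times S^1$ at weak coupling, with estimates uniform in the radius $R$. On a small circle we show that the resulting metric is the generalised Legendre transform of an explicit function, up to terms exponentially small in the inverse four-dimensional coupling. The formula holds to all orders in $R$ and in the three-dimensional instanton expansion. As $R\to0$ it gives the exact Atiyah-Hitchin metric, which had previously been recovered from these equations only to one-monopole order. The first correction is proportional to $\zeta(3)R^3$.
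\end{abstract}

\section{Introduction}

\paragraph{}
There are two exact proposals for the Coulomb branch of ${\cal N}=2$ Yang-Mills theory with gauge group $SU(2)$ on a circle. At zero radius, Seiberg and Witten \cite{SW3} identified it with the Atiyah-Hitchin manifold \cite{AH}. At any radius $R$, Gaiotto, Moore and Neitzke (GMN) \cite{GMN1} obtain its metric from integral equations based on the Kontsevich-Soibelman wall-crossing formula \cite{KS}. The only inputs to these equations are the periods and BPS spectrum of the four-dimensional theory \cite{SW1}. The first description has an $SO(3)$ isometry and involves a single elliptic curve, while the second has no such symmetry and involves infinitely many coupled functions. Their compatibility is therefore a stringent test of the GMN proposal.

\paragraph{}
Chen, Dorey and Petunin \cite{CDP} carried out this test at one-monopole order. They evaluated the first dyon correction in a saddle-point approximation and matched it to a semiclassical calculation. After Poisson resummation they recovered the one-instanton term of the Atiyah-Hitchin metric found in \cite{DKMTV}. The comparison was extended to theories with matter and to higher rank in \cite{CP,CDP2}. The limit of the full equations was left open in \cite{CDP}, and to our knowledge it has remained open. The obstacle is that a number of mutually non-local dyons growing like $1/R$ contribute on an equal footing. Nor can one appeal to the $SO(3)$ symmetry to fix the higher terms, since its emergence is part of what has to be shown.

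\paragraph{}
In this paper we take the limit of the full equations and find all power corrections to it. We first prove that the weak-coupling iteration converges, uniformly in $R$. We then show that on a small circle the metric is the generalised Legendre transform of
\begin{equation}\label{F}
F=\frac1{2\pi}\oint_B\frac{d\z}{\z}\sqrt{\eta}\;-\;\frac2\pi\oint_{|\z|=1}\frac{d\z}{2\pi i\z}\,G(\eta)\,,
\end{equation}
where $\eta(\z)$ is a real section of ${\cal O}(4)$, $B$ is a cycle on the curve of $\sqrt\eta$, and
\begin{equation}\label{G}
G(\eta)=\mu\,\eta-\sum_{j\geq1}\frac{\zeta(2j+1)\,R^{2j+1}}{(2j+1)(j+1)}\,\eta^{j+1}\,,\qquad
\mu=R\log\frac{2e^{-\gamma_E}}{R|\Lambda|}\,.
\end{equation}
Here $\Lambda$ is the dynamical scale, $\gamma_E$ is Euler's constant and the $\zeta(2j+1)$ are Riemann zeta values. The three-dimensional coupling is $e^2=\pi/\mu$. At fixed $e^2$ the error is $O(e^{-c/e^2R})$, which is smaller than every power of $R$ and than the contribution of any fixed number of monopoles and anti-monopoles. At $R=0$, (\ref{F}) is the function which generates the Atiyah-Hitchin metric \cite{IR}.

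\paragraph{}
The idea is to sum the dyon tower before making any approximation. The jumps across successive dyon rays form a recursion with a conserved quantity, the Wilson line, which is holomorphic in the spectral parameter. The recursion and its solution are known from cluster algebras \cite{CZ} and line operators \cite{GMN3}. They amount to the passage from Fock-Goncharov to Fenchel-Nielsen coordinates \cite{GMN2,BM,GHN}. The remaining $W$-boson jumps are removed by Gamma functions, a device familiar from \cite{Gai,Bri}. The eigenvalues of the Wilson line define the twistor curve considered by Cherkis \cite{Che}, who anticipated that it should degenerate to a monopole spectral curve. What we add is control of the actual solution as $R\to0$, and the derivation of (\ref{F}) from it.

\paragraph{}
Earlier analyses of the integral equations concern large radius or large Higgs field \cite{GMN1,Hol}, or geometries of Ooguri-Vafa type \cite{FZ}. Working with Hitchin's equations instead, \cite{HHM,FY} obtain hyperpolygon spaces as limits of parabolic moduli spaces, and \cite{Cao} proves that the periodic monopole and Hitchin descriptions of the present theory are isometric. Our results concern the integral equations themselves. They hold where the monopole action exceeds a constant independent of $R$, which we do not compute. This is an open region extending to infinity in the Atiyah-Hitchin manifold. It determines the analytic metric and every coefficient of its instanton expansion, but we do not solve the equations near the bolt.

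\section{Integral Equations, Legendre Transform and Results}

\paragraph{}
We use the conventions of \cite{CDP}. A state of charge $\ga=(n_e,n_m)$ has central charge $Z_\ga=n_ea+n_ma_D$, where at weak coupling
\begin{equation}\label{aD}
a_D=\frac{2i}{\pi}\,a\left(\log\frac a\Lambda-1\right)+O\!\left(\frac{\Lambda^4}{a^3}\right),\qquad |\arg(a/\Lambda)|<2\pi\,.
\end{equation}
The spectrum consists of $W^\pm=\pm(1,0)$ with index $\Omega=-2$, and the dyons $\pm\ga_n=\pm(n,1)$, $n\in\mathbb Z$, with $\Omega=1$. The pairing is $\langle\ga,\ga'\rangle=n_mn_e'-n_en_m'$. The GMN equations for $\cX_\ga=\cX_e^{n_e}\cX_m^{n_m}$ are
\begin{gather}
\log\cX_\ga=\log\cX^{\sfl}_\ga-\frac1{2\pi i}\sum_{\ga'}\Omega(\ga')\langle\ga,\ga'\rangle\,\cI_{\ga'}\,,\label{GMN}\\
\log\cX_\ga^{\sfl}=\frac{\pi RZ_\ga}{\z}+i\theta_\ga+\pi R\bar Z_\ga\z\,,\qquad
\cI_\ga(\z)=\int_{l_\ga}\frac{d\z'}{\z'}\frac{\z'+\z}{\z'-\z}\log\big(1-\cX_\ga(\z')\big)\,,\nonumber
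\end{gather}
with $\theta_\ga=n_e\theta_e+n_m\theta_m$ and $l_\ga=-Z_\ga\mathbb R_+$. On crossing $l_{\ga'}$ anticlockwise a solution jumps by
\begin{equation}\label{jump}
\log\cX_\ga\;\to\;\log\cX_\ga-2\,\Omega(\ga')\langle\ga,\ga'\rangle\log(1-\cX_{\ga'})\,.
\end{equation}
The K\"ahler forms of the GMN metric $g$ are read off from
\begin{equation}\label{omega}
\w(\z)=-\frac{1}{4\pi^2R}\,d\log\cX_e\wedge d\log\cX_m=-\frac{i}{2\z}\,\w_++\w_3-\frac{i\z}2\,\w_-\,.
\end{equation}

\paragraph{}
It is convenient to define
\begin{equation}
\frac{a_D}{a}=\tau=\tau_1+i\tau_2\,,\qquad \eps=2\pi R|a|\,,\qquad S=\eps\tau_2\,,\qquad \theta_e=2\pi Rx_3\,.
\end{equation}
Thus $\tau_2\approx4\pi/g_{\rm eff}^2$, and $S$ is the monopole action at $\theta_e=0$. We also write $\log\cX_e=2\pi i\xi$. The semi-flat value of $\xi$ is $Rq$, where
\begin{equation}
q(\z)=x_3+\frac1{2i}\left(\frac a\z+\bar a\z\right).
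\end{equation}
We fix an arbitrary $\kappa>0$ and work in the region
\begin{equation}\label{region}
|x_3|\leq\kappa|a|\,,\qquad S\geq S_0\,,\qquad \tau_2\geq S_0\,.
\end{equation}
The large constant $S_0$, the small constant $\eps_0$ below, and all positive constants $C$, $c$ depend only on $\kappa$. So do the constants implied by $O(\cdot)$ in Sections 3 to 5.

\paragraph{}
Next we recall the generalised Legendre transform \cite{LR,IR}. Let
\begin{equation}\label{eta}
\eta(\z)=\frac z{\z^2}+\frac v\z+w-\bar v\z+\bar z\z^2\,,\qquad w\in\mathbb R\,,\quad z\neq0\,,
\end{equation}
have simple zeros. The period lattice of $d\z/(\z\sqrt\eta)$ is invariant under complex conjugation. We let $B$ be the unique primitive cycle whose period is real and positive, and define $F$ by (\ref{F}). On the four-manifold $N_R$ given by $F_w=0$, where subscripts denote derivatives, put
\begin{equation}\label{GLT}
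\w_+=-2\,dz\wedge dF_v\,,\qquad \w_3=i\,(dz\wedge dF_z+dv\wedge dF_v)\,.
\end{equation}
Moving $B$ across $\z=0$ or $\infty$ changes $F$ by multiples of $v/\sqrt z$ or its conjugate. Such terms drop out of (\ref{GLT}), and $F$ is real modulo them. Wherever the forms (\ref{GLT}) are non-degenerate they define a hyper-K\"ahler metric $g_F$, with holomorphic coordinates $z$, $u=F_v$ and K\"ahler potential $F-uv-\bar u\bar v$. We use one published result about this construction: for $G(\eta)=\mu\eta$, the metric $g_F$ is the Atiyah-Hitchin metric, with scale set by $\mu$. This is due to Ivanov and Ro\v cek \cite{IR}; see also \cite{Hou}.

\paragraph{}
Our results are as follows.
\begin{itemize}
\item[(A)] In the region (\ref{region}), for every $R>0$, the weak-coupling iteration of (\ref{GMN}) converges. The solution is real-analytic in the moduli and unique in the class (\ref{ball}) below.
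\item[(B)] If also $\eps\leq\eps_0$, then (\ref{omega}) defines a hyper-K\"ahler metric $g$, and there is a local diffeomorphism $\iota$ into $N_R$ such that
\begin{equation}\label{main}
|g-\iota^*g_F|\leq Ce^{-c\tau_2}\,,
\end{equation}
with $G$ given by (\ref{G}). Components are taken in the coordinates $(a,\bar a,x_3,\theta_m)$, in units where $|a|=1$ at the point considered. The bound also holds for any fixed number of derivatives, with $\eps_0$, $C$, $c$ depending on that number.
\item[(C)] Let $R\to0$ at fixed $\mu$. On compact subsets of $\{|x_3|<\kappa|a|,\ 4\mu|a|>S_0\}$, the metric $g$ differs by $O(R^3)$, with all derivatives, from a pull-back of the Atiyah-Hitchin metric. The maps have uniformly bounded derivatives, and their Jacobians are bounded away from zero.
\end{itemize}
At fixed $R|a|$, the choice $\kappa=\pi/\eps$ covers every $\theta_e$, so (A) includes the regime studied in \cite{CDP}. In (B) the error is $e^{-(c/\eps)S}$, to be compared with $e^{-kS}$ for a configuration of $k$ monopoles and anti-monopoles.

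\section{Convergence of the Weak-Coupling Iteration}

\paragraph{}
Fix a base point in (\ref{region}), and let $\phi_\ga=\arg Z_\ga$ and $m_\ga=2\pi R|Z_\ga|$ there. Then $m_{W^\pm}=\eps$, while $m_n:=m_{\pm\ga_n}=\eps|\tau+n|$ obeys
\begin{equation}\label{masses}
m_n\geq S\,,\qquad \eps|n|\leq3m_n\,,\qquad \sum_ne^{-m_n/4}\leq C(1+\eps^{-1})\,e^{-S/8}\,.
\end{equation}
The last bound follows from $2m_n\geq S+\eps|n+\tau_1|$.

To control derivatives we complexify the moduli. We let $a,\bar a,x_3$ vary independently by at most $\delta|a|$, and $\theta_m$ by at most $\delta$, where $\delta$ is a small constant depending on $\kappa$. On this polydisc the rays $l_\ga$ and the numbers $\phi_\ga,m_\ga,\eps,\tau,S$ are frozen at their base values. We seek the functions $Y_\ga(t)=\log\cX_\ga(-e^{t+i\phi_\ga})$ as holomorphic functions in the strip $|\im t|<\pi/4$, and we abbreviate
\[
\ch=\cosh(\re t)=\tfrac12\big(|\z|+|\z|^{-1}\big)\,.
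\]
At the base point $Y^{\sfl}_\ga=-m_\ga\cosh t+i\theta_\ga$. On the polydisc this changes by at most $C\delta\,m_\ga\ch$, by (\ref{aD}) and (\ref{masses}). Hence
\begin{equation}\label{source}
\re Y^{\sfl}_\ga\leq-\tfrac35\,m_\ga\,\ch\,.
\end{equation}

\paragraph{}
In these variables (\ref{GMN}) reads
\begin{gather}
Y_\ga(t)=Y_\ga^{\sfl}(t)+\sum_{\ga'}\Omega(\ga')\int_{\mathbb R}K_{\ga\ga'}(s)\log\big(1-e^{Y_{\ga'}(t+s)}\big)\,ds\,,\label{TBA}\\
K_{\ga\ga'}(s)=-\frac{\langle\ga,\ga'\rangle}{2\pi i}\coth\frac{s+i(\phi_{\ga'}-\phi_\ga)}2\,.\nonumber
\end{gather}
Although the rays accumulate, the kernel has a simple bound. We have $|\coth\frac12(s+i\phi)|\leq2/|\sin\phi|$, and computing $\im\bar Z_\ga Z_{\ga'}$ gives $m_\ga m_{\ga'}|\sin(\phi_{\ga'}-\phi_\ga)|=\eps S\,|\langle\ga,\ga'\rangle|$. Therefore
\begin{equation}\label{kernel}
|K_{\ga\ga'}(s)|\leq\frac{m_\ga m_{\ga'}}{\pi\eps S}\,.
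\end{equation}

\paragraph{}
The kernel and the sum over dyons each supply a factor $1/\eps$. These are compensated by the $W$-bosons, which must be included from the start. Let $d_\ga$ be the sum of the two $W$-boson terms in (\ref{TBA}), evaluated on the semi-flat functions with $\theta_e=0$. Then $d_{W^\pm}=0$. The two logarithms equal the same function $h(t)$, and $\coth\frac x2-\tanh\frac x2=2/\sinh x$ gives
\begin{equation}
d_{\pm\ga_n}(t)=\frac2{\pi i}\int_{\mathbb R}\frac{h(t+s)\,ds}{\sinh(s-i\phi)}\,,\qquad \phi=\arg(\tau+n)\,,\quad\sin\phi=\frac S{m_n}\,.
\end{equation}
By (\ref{source}), $h=\ell+O(1)$, where $\ell(t)=\log\min(1,\eps\,\ch)$ has Lipschitz constant one. Moreover $\int ds/\sinh(s-i\phi)=i\pi$ and $|\sinh(s-i\phi)|\geq\sin\phi\cosh s$. It follows that
\begin{equation}\label{d}
d_{\pm\ga_n}=2\log\min(1,\eps\,\ch)+O(m_n/S)\,.
\end{equation}

\paragraph{}
We now regard (\ref{TBA}) as a fixed-point equation for $f$, where
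\begin{equation}\label{ball}
Y_\ga=Y_\ga^{\sfl}+d_\ga+f_\ga\,,\qquad \|f\|:=\sup_{\ga,t}\frac{|f_\ga(t)|}{m_\ga}\leq\frac1{10}\,.
\end{equation}
For $S_0$ large, (\ref{source}) and (\ref{d}) imply throughout this ball that
\begin{equation}\label{small}
\big|e^{Y_{\pm\ga_n}}\big|\leq\min(1,\eps^2)\,\ch^2\,e^{-m_n\ch/3}\leq\frac12\,,\qquad
\left|\frac{\partial\log(1-e^{Y_{W^\pm}})}{\partial Y_{W^\pm}}\right|\leq\frac2{\eps\,\ch}\,.
\end{equation}
The second bound holds on the whole half-plane $\re Y_{W^\pm}\leq-\eps\,\ch/2$. We combine it with (\ref{kernel}), with $\int dt/\cosh t=\pi$ and with $|\theta_e|\leq(\kappa+\delta)\eps$. The $W$-boson terms minus $d_\ga$ then have norm at most $8(\kappa+1)/S$ and Lipschitz constant at most $8/S$. For the dyon terms, both the norm and the Lipschitz constant are at most
\begin{equation}\label{dyons}
\frac{C\min(1,\eps^2)}{\eps S}\sum_nm_n^2\,e^{-m_n/3}\leq Ce^{-S/8}\,.
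\end{equation}
So the map is a contraction of the ball, for every $\eps$. Its iterates converge from any starting point in the ball, in particular from the zeroth-order coordinates of \cite{CDP}. The fixed point is holomorphic on the polydisc and satisfies
\begin{equation}\label{fbound}
\|f\|\leq C/S\,,\qquad |f_{W^\pm}|\leq C\eps\,e^{-S/8}\,.
\end{equation}
The same estimates give uniqueness in (\ref{ball}) when $t$ is restricted to be real. For real moduli, uniqueness implies the reality condition $Y_{-\ga}(t)=\overline{Y_\ga(-\bar t)}$.

\paragraph{}
Freezing the rays was harmless. At another real point of the polydisc the true rays differ from the frozen ones by angles $O(\delta)$, so they lie inside the strips. Two rays with non-zero pairing never align on the way, because $\im(a_D/a)>0$. By Cauchy's theorem each term of (\ref{TBA}) can thus be moved to the true rays. By (\ref{fbound}) the result lies in the ball (\ref{ball}) of the new point, so it is the solution there. This proves (A).

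\paragraph{}
Away from the rays, $\cX_e$ and $\cX_m$ are defined by (\ref{GMN}). In each $\cI_\ga(\z)$ we may rotate the contour by $\pi/5$ away from $\z$, after which the kernel is bounded. For $\eps\leq\frac12$ this gives $|\cI_{\pm\ga_n}|\leq C\eps^2e^{-m_n/3}$ and $|\cI_{W^\pm}|\leq C\log^2\eps$. Summing with (\ref{masses}), we find, uniformly in $\z$,
\begin{equation}\label{offray}
\xi=Rq+O(\eps e^{-S/8})\,,\qquad
\log\cX_m=\log\cX_m^{\sfl}+\frac{\cI_{W^+}-\cI_{W^-}}{\pi i}+O(e^{-S/8})\,.
\end{equation}
The dyon sums converge uniformly, so they are continuous at $l_{W^\pm}$. Hence (\ref{jump}) holds on these two rays as well.

The jumps preserve $\w(\z)$, which is therefore holomorphic on $\mathbb C^*$. It has at most simple poles at $0$ and $\infty$, since $\log(\cX_\ga/\cX_\ga^{\sfl})$ is bounded and $da\wedge da_D=0$. So $\w(\z)$ has the three-term form (\ref{omega}), as in \cite{GMN1}.

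\section{Summing the Dyon Tower}

\paragraph{}
From now on $\eps\leq\eps_0$, and we use units with $|a|=1$ at the base point, so that $R=\eps/2\pi$. The rays $l_{W^\pm}$ bound two half-planes $H_\pm$, with $l_{\pm\ga_n}\subset H_\pm$. Going anticlockwise from $l_{W^+}$ one meets the rays $l_{\ga_n}$ in order of decreasing $n$. Let $\Sigma_n$ be the sector between $l_{\ga_{n+1}}$ and $l_{\ga_n}$. Its angle is at most $1/\tau_2$, so (\ref{small}) applies in it to both $\cX_{\ga_n}$ and $\cX_{\ga_{n+1}}$. In $\pm\Sigma_n$ we write $m=\min(m_n,m_{n+1})$. Then $m\geq S$, and $m\to\infty$ as $\z$ approaches $l_{W^\pm}$.

\paragraph{}
The function $y_n=\exp(-\frac12\log\cX_{\ga_n})$ is holomorphic on $\Sigma_n\cup l_{\ga_n}\cup\Sigma_{n-1}$. Since $\ga_{n-1}=2\ga_n-\ga_{n+1}$ and $\langle\ga_{n-1},\ga_n\rangle=1$, the jump (\ref{jump}) on $l_{\ga_n}$ says that
\begin{equation}\label{rec}
y_{n+1}\,y_{n-1}=y_n^2-1\,.
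\end{equation}
In $\Sigma_n$ we define the Wilson line
\begin{equation}\label{L}
L=\frac{y_n^2+y_{n+1}^2-1}{y_n\,y_{n+1}}=2\cos\pi\xi+O\big(\eps^2\ch^2e^{-m\,\ch/3}\big)\,.
\end{equation}
By (\ref{rec}), its limits from both sides of $l_{\ga_n}$ equal $(y_{n+1}+y_{n-1})/y_n$. In $H_-$ we use the same formula with $\tilde y_n=\exp(-\frac12\log\cX_{-\ga_n})$. At $l_{W^\pm}$ the error term in (\ref{L}) tends to zero and $\xi$ is continuous. By Morera's theorem, $L$ is holomorphic on all of $\mathbb C^*$.

\paragraph{}
On the annulus $\eps\leq|\z|\leq1/\eps$ we have $|\xi|\leq\frac1{10}$. The map $x\mapsto2\cos\sqrt x$ is univalent and bi-Lipschitz on the unit disc. We can therefore define a holomorphic function $\hat\eta$ on this annulus by $L=2\cos(\pi R\sqrt{\hat\eta})$, and it satisfies
\begin{equation}\label{etahat}
\hat\eta=(\xi/R)^2+O\big(\ch^2e^{-m\,\ch/3}\big)=q^2+O\big(\ch\,e^{-S/8}\big)\,.
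\end{equation}
The zeros of $q$ are at $-i(x_3\pm M)/\bar a\in H_\pm$, with $M=(a\bar a+x_3^2)^{1/2}$. Surround them by closed discs $\Delta_\pm\subset H_\pm$ whose radii depend only on $\kappa$. Outside the concentric discs of half the radius, $|q|\geq c\,\ch$. By Rouch\'e's theorem $\hat\eta$ has two zeros in each of these smaller discs and no others.

We pass to the double cover $Q^2=\hat\eta$ and put $\lambda=e^{i\pi RQ}$, so that $L=\lambda+\lambda^{-1}$. Outside the discs, the sheet with $Q\approx q$ will be called the first sheet.

\paragraph{}
The coordinate conjugate to $\lambda$ is
\begin{equation}\label{T}
T=\lambda^n(y_{n+1}-\lambda y_n)\ \ \text{over }\Sigma_n\,,\qquad
T=-\frac{\lambda^{n+2}}{\tilde y_{n+1}-\lambda^{-1}\tilde y_n}\ \ \text{over }-\Sigma_n\,.
\end{equation}
It has no jump on any dyon ray, because $y_{n+1}+y_{n-1}=Ly_n$ there, and likewise for $\tilde y_n$. The definition (\ref{L}) is equivalent to $(y_{n+1}-\lambda y_n)(y_{n+1}-\lambda^{-1}y_n)=1$. Thus $T$ is holomorphic and nowhere zero over $H_\pm$, and exchanging the sheets sends $T\to1/T$.

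On the first sheet, (\ref{etahat}) gives $RQ-\xi=O(\eps\,\ch\,e^{-m\,\ch/3})$. Using $\eps|n|\leq Cm$ and $|\sin\pi\xi|\geq c\,\eps\,\ch$, we obtain
\begin{equation}\label{T0}
T=T_0\big(1+O(e^{-m\,\ch/4})\big)\,,\qquad
T_0=\cX_m^{-1/2}\times\begin{cases}-2i\sin\pi\xi&\text{in }H_+\,,\\[2pt] \cX_e/(-2i\sin\pi\xi)&\text{in }H_-\,.\end{cases}
\end{equation}
This has three consequences.
\begin{itemize}
\item[(i)] Anticlockwise across $l_{W^\pm}$, the function $\cX_m$ is multiplied by $(1-\cX_e^{\pm1})^{\pm4}$. The error in (\ref{T0}) vanishes on these rays. Hence $T$ is continuous across $l_{W^-}$, and on $l_{W^+}$ its limit from $H_-$ is $\lambda^4$ times its limit from $H_+$.
\item[(ii)] By (\ref{offray}), $\log\cX_m$ is within $O(e^{-S/8})$ of a holomorphic function on $H_\pm$, and $\xi=Rq\,(1+O(e^{-S/8}))$ on $\partial\Delta_\pm$. Hence $T$ has winding number $\pm1$ around $\partial\Delta_\pm$.
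\item[(iii)] Outside the discs and for bounded $\ch$, we have $\log|T|=O(S+\log^2\eps)$. On $\partial\Delta_\pm$ this improves to $O(S)$. Indeed there $m_n\leq CS$, so $\log|\eps y_n|=O(S)$ by (\ref{d}) and (\ref{ball}), while $|y_{n+1}/y_n-\lambda|$ is comparable to $\eps$. The same applies to $\tilde y_n$.
\end{itemize}

\paragraph{}
It follows that the two zeros $p_1,p_2$ of $\hat\eta$ in either disc are distinct. Otherwise $T$ would be holomorphic and non-zero in the disc itself, contradicting (ii). The boundary of the disc is homologous on the cover to a path from $p_1$ to $p_2$ and back on the other sheet. The two halves contribute equally to the change in $\log T$, so each contributes $\pm i\pi$. As $T^2=1$ at a branch point, the holomorphic function $T+1/T$ takes the values $2$ and $-2$ at these two points. It is bounded by $e^{CS}$ on the disc by (iii), so
\begin{equation}\label{gap}
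|p_1-p_2|\geq e^{-CS}\,.
\end{equation}

\paragraph{}
Finally we rewrite the symplectic form. In $\Sigma_n$ we have $d\log\cX_e\wedge d\log\cX_m=4\,d\log y_{n+1}\wedge d\log y_n$. With $T_n=\lambda^{-n}T$,
\[
y_n=\frac{T_n-T_n^{-1}}{\lambda^{-1}-\lambda}\,,\qquad 2y_{n+1}-Ly_n=T_n+T_n^{-1}\,.
\]
Computing $dL\wedge dy_n$ in the variables $(y_n,y_{n+1})$ and again in $(\lambda,T_n)$ gives $d\log y_{n+1}\wedge d\log y_n=-d\log\lambda\wedge d\log T$. Therefore, exactly,
\begin{equation}\label{omegaT}
\w(\z)=\frac i\pi\,dQ\wedge d\log T\,.
\end{equation}

\section{The Elliptic Curve and the Metric}

\paragraph{}
We call a quantity \emph{tame} if it is $O(\tau_2^Ce^{CS})$, and \emph{negligible} if it is $O(e^{-c\tau_2})$. The symbol $\simeq$ denotes equality up to a negligible term. Note that $1/\eps$ is tame. Since $S=\eps\tau_2$, the product of a tame and a negligible quantity is negligible once $\eps_0$ is small enough. We use this a finite number of times.

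\paragraph{}
We first impose the boundary conditions at $\z=0$ and $\infty$. With $\nu=RQ$, define
\begin{equation}\label{chi}
e^{\chi}=T\,\frac{\Gamma(1-\nu)}{\Gamma(1+\nu)}\left(\frac{2i\z}{R\Lambda}\right)^{-2\nu},\qquad
e^{\tilde\chi}=T\,\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\left(\frac{2}{iR\bar\Lambda\z}\right)^{2\nu}.
\end{equation}
In $H_+$ the logarithms of the two brackets are taken to be $\log(a/\Lambda)-\mathrm{Log}(Ra/2i\z)$ and $\log(\bar a/\bar\Lambda)-\mathrm{Log}(iR\bar a\z/2)$, where $\mathrm{Log}$ is the principal branch. They are continued anticlockwise into $H_-$, and their sum is the real number $2\log(2/R|\Lambda|)$. The powers of $\z$ cancel the factor $\lambda^4$ in (i). So $e^\chi$ and $e^{\tilde\chi}$ are holomorphic and nowhere zero on the whole double cover, and both are inverted by the exchange of sheets. The Taylor series of $\log\Gamma(1+\nu)$ gives
\begin{equation}\label{patch}
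\tilde\chi-\chi=4\nu\log\frac2{R|\Lambda|}+2\log\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}=4\,Q\,G'(\hat\eta)\,,
\end{equation}
with $G$ as in (\ref{G}).

\paragraph{}
We claim that $\chi$ is single-valued on the circle $|\z|=\eps$ of the first sheet, and that for every holomorphic $\varphi$ with $|\varphi|\leq1$ on $|\z|\leq\eps$,
\begin{equation}\label{moments}
\oint_{|\z|=\eps}\varphi\,\chi\,d\z\simeq0\,,\qquad \oint_{|\z|=\eps}\varphi\,\z^2\hat\eta\,d\z\simeq0\,.
\end{equation}
To see this, let $b(x)=\log\Gamma(x)-(x-\frac12)\log x+x-\frac12\log2\pi$ be Binet's function. It is $O(1/x)$ in closed sectors avoiding the negative axis, and the reflection formula reads
\begin{equation}\label{refl}
b(x)+b(-x)=-\log\big(1-e^{\pm2\pi ix}\big)\,,\qquad\pm\im x>0\,.
\end{equation}
For $|\z|\leq\eps$ we have $2i\z\xi/R=a+O(\z)$ by (\ref{offray}). So $|\xi|\geq c$, and $|\arg(\pm\xi)|\leq2\pi/3$ in $H_\pm$. On this disc define
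\begin{equation}
\psi=-\frac12\log\cX_m-2\xi\left(\log\frac{2i\z\xi}{R\Lambda}-1\right)\mp2b(\pm\xi)-\frac{i\pi}2\qquad\text{in }H_\pm\,,
\end{equation}
where the logarithm in brackets is the branch close to $\log(a/\Lambda)$. This function has four properties.
\begin{itemize}
\item It is continuous across $l_{W^\pm}$, by (\ref{jump}) and (\ref{refl}).
\item Its jump across $l_{\pm\ga_n}$ is at most $C(|n|+\tau_2)\,|\cX_{\pm\ga_n}|$. As $m_n\ch\geq|\tau+n|/2$ in the disc, (\ref{small}) shows that the sum of all these jumps is negligible.
\item At $\z=0$ the poles of the first two terms cancel against each other up to the remainder in (\ref{aD}). So $\psi$ is bounded apart from a simple pole of residue $O(R\Lambda^4)\simeq0$.
\item The function $e^\psi$ equals the first expression in (\ref{chi}) with $(T,\nu)$ replaced by $(T_0,\xi)$. On $|\z|=\eps$ we have $m\,\ch\geq\tau_2/2$, so (\ref{T0}) gives $e^{\chi-\psi}\simeq1$ there.
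\end{itemize}
Hence $\chi$ has a single-valued branch on the circle with $\chi\simeq\psi$. Cauchy's theorem for $\varphi\psi$, applied sector by sector, expresses $\oint\varphi\psi\,d\z$ through the jumps and the residue. This gives the first relation in (\ref{moments}). The second follows in the same way from the bounded function $(\z\xi/R)^2$ and (\ref{etahat}).

The argument for $|\z|\geq1/\eps$ is identical, with $\tilde\chi$, $\z^{-2}\hat\eta$ and
\[
\tilde\psi=-\frac12\log\cX_m+2\xi\left(\log\frac{2i\xi}{R\bar\Lambda\z}-1\right)\mp2b(\mp\xi)+\frac{i\pi}2\qquad\text{in }H_\pm\,.
\]

\paragraph{}
Now fix $\rho$, depending only on $\kappa$, such that the discs $\Delta_\pm$ lie in $4/\rho<|\z|<\rho/4$. Taking $\varphi$ proportional to a Cauchy kernel in (\ref{moments}) and in its counterpart at infinity, we learn three things.
\begin{itemize}
\item On $1/2\rho\leq|\z|\leq2\rho$ we have $\hat\eta\simeq\eta$, where $\eta$ consists of the terms $\z^{-2},\dots,\z^2$ of the Laurent series of $\hat\eta$.
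\item On $|\z|=1/\rho$ the negative Laurent part of $\chi$ is negligible.
\item On $|\z|=\rho$ the positive Laurent part of $\tilde\chi$ is negligible.
\end{itemize}
We name the coefficients of $\eta$ as in (\ref{eta}). They are bounded and holomorphic on the polydisc. For real moduli $\eta$ is real, because $L(-1/\bar\z)=\overline{L(\z)}$. By (\ref{gap}), the four zeros of $\eta$ are simple and negligibly close to those of $\hat\eta$.

\paragraph{}
Let $E$ be the part of the double cover lying over $1/\rho\leq|\z|\leq\rho$. It is a torus with four holes. Let $A$ be the cycle $\partial\Delta_+$ on the first sheet. By (\ref{gap}) there is a cycle $B_1$ with $A\cdot B_1=1$ which has bounded length and stays at distance at least $e^{-CS}$ from the branch points. We shrink the polydisc to radius $e^{-CS}$, with a larger $C$, so that this holds throughout. By Cauchy's estimates, derivatives of negligible holomorphic functions of the moduli are still negligible.

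The function $\re\chi$ is harmonic, and it is tame by (iii) and the maximum principle. So $d\chi/d\z$ is tame along $B_1$, and $\oint_{B_1}d\chi=2\pi ik_0$ with $k_0$ a tame integer. Also $\oint_Ad\chi=2\pi i$ by (ii), and the periods around the holes vanish. The periods of $d\chi/2\pi i$ are therefore the intersection numbers with $B_1-k_0A$. Equivalently, $\chi$ has a tame single-valued branch on the complement of this cycle, which jumps across it by $2\pi i$, counted with multiplicity. For the holomorphic differentials $\alpha_k=d\z/(\z^{k+1}Q)$, Cauchy's theorem gives
\begin{equation}\label{recip}
\oint_{\partial E}\chi\,\alpha_k+2\pi i\oint_B\alpha_k=0\,,\qquad B=\pm(B_1-k_0A)\,,
\end{equation}
with a sign independent of $k$. We show below that this is the cycle $B$ of Section 2.

\paragraph{}
As $\alpha_k$ is odd under the exchange of sheets, only half the difference of the values of $\chi$ on the two sheets enters the boundary term. This half-difference is the first-sheet value plus a constant in $i\pi\mathbb Z$. On the inner circle we write it as $2\pi QU$, with $U=\sum_kU_k\z^k$. Since $1/\sqrt\eta$ is holomorphic inside this circle and vanishes at $\z=0$, the part of $U$ with $k\leq0$ is negligible.

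On the outer circle we substitute $\chi=\tilde\chi-4QG'(\hat\eta)$. For $k\geq0$ the contributions of $\tilde\chi$ and of the constant are negligible, because $1/\sqrt\eta$ is holomorphic outside and vanishes at infinity. Writing $[\,\cdot\,]_0$ for the constant Laurent coefficient, (\ref{recip}) becomes
\begin{equation}
U_k\simeq\frac1{4\pi}\oint_B\frac{d\z}{\z^{k+1}\sqrt\eta}-\frac2\pi\big[\z^{-k}G'(\eta)\big]_0\,,\qquad k=0,1,2\,.
\end{equation}
The right-hand sides are the derivatives of (\ref{F}). We have found that
\begin{equation}\label{UF}
F_w\simeq0\,,\qquad U_1\simeq F_v\,,\qquad U_2\simeq F_z\,.
\end{equation}
At fixed $\z$, the difference $\chi-\log T$ is a function of $Q$ alone. So (\ref{omegaT}) reads $\w(\z)=i\,d\hat\eta\wedge dU$ on the inner circle. The coefficients of $\z^{-1}$ and $\z^0$ give
\begin{equation}\label{forms}
\w_+\simeq-2\,dz\wedge dF_v\,,\qquad \w_3\simeq i\,(dz\wedge dF_z+dv\wedge dF_v)\,,
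\end{equation}
which are the forms (\ref{GLT}).

\paragraph{}
To identify the cycle, take real moduli and let $\Pi_A,\Pi_B$ be the periods of $d\z/(\z\sqrt\eta)$. They generate the period lattice, as $A\cdot B=\pm1$. From (\ref{etahat}), (\ref{UF}) and $4\mu=S+O(1)$ we get
\[
\Pi_A=\pm\frac{2\pi i}M\big(1+O(e^{-S/8})\big)\,,\qquad \Pi_B\simeq8\,[G'(\eta)]_0=2S+O(1)\,,
\]
where $[G'(\eta)]_0$ is real. Non-zero lattice vectors thus have length at least $c$. But $\Pi_B-\bar\Pi_B$ is a lattice vector and is negligible, so it vanishes. Hence $B$ is the primitive cycle with positive real period.

To satisfy the constraint exactly we rescale $\eta$. We have
\[
4\pi F_w(s\eta)=s^{-1/2}\,\Pi_B-8\,[G'(s\eta)]_0\,.
\]
At $s=1$ this is negligible, and its derivative is $-S+O(1)$. It therefore has a unique zero near $1$. This zero satisfies $s\simeq1$, is holomorphic in the moduli, and is real for real moduli. We define $\iota$ to be the map to $s\eta\in N_R$. It does not depend on the base point, and the rescaling affects (\ref{forms}) only negligibly.

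\paragraph{}
It remains to bound the volume form from below. Let $c_e$ and $c_m$ be the limits of $\log(\cX_e/\cX_e^{\sfl})$ and $\log(\cX_m/\cX_m^{\sfl})$ as $\z\to0$. Then (\ref{omega}) gives
\[
\w_+=\frac1{2\pi}\,da\wedge\vartheta\,,\qquad \vartheta=d(\theta_m-ic_m)-\frac{da_D}{da}\,d(\theta_e-ic_e)\,.
\]
By (\ref{offray}), $c_e=O(\eps e^{-S/8})$. By (\ref{small}), (\ref{fbound}) and (\ref{offray}), $c_m$ is within $O(e^{-S/8})$ of
\[
\frac1{\pi i}\int_{\mathbb R}\Big[\log\big(1-e^{Y^{\sfl}_{W^+}}\big)-\log\big(1-e^{Y^{\sfl}_{W^-}}\big)\Big]dt\,,
\]
which is $O(1)$ and independent of $\theta_m$. Cauchy's estimates on the original polydisc now give, modulo $da$ and $d\bar a$,
\[
\vartheta=\big(1+O(Se^{-S/8})\big)\,d\theta_m-\big(\eps\tau+O(1)\big)\,dx_3\,.
\]
As $\im\eps\tau=S$, it follows that $|\w_+\wedge\w_-|\geq cS$.

The three K\"ahler forms are closed and obey $\w(\z)\wedge\w(\z)=0$, so with this bound they define a hyper-K\"ahler metric. By (\ref{forms}) the pull-back of the volume form of (\ref{GLT}) is non-zero too, so $\iota$ is a local diffeomorphism. The metric is a rational function of the three forms with the volume form as denominator, and the forms are tame. Therefore (\ref{forms}) implies (\ref{main}), and likewise for derivatives. This proves (B).

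\section{The Three-Dimensional Limit}

\paragraph{}
Let $R\to0$ with $\mu=\pi/e^2$, $a$ and $x_3$ fixed. Then $R\tau_2\to2/e^2$ and $S\to4\mu|a|$, so the error in (\ref{main}) is $O(e^{-c/e^2R})$. By (\ref{etahat}) and (\ref{gap}), $\eta$ stays in a compact set of quartics with simple zeros and $z\neq0$. On this set
\begin{equation}\label{Fexp}
F=\frac1{2\pi}\oint_B\frac{d\z}\z\sqrt\eta-\frac{2w}{e^2}+\frac{\zeta(3)R^3}{3\pi}\big(w^2-2|v|^2+2|z|^2\big)+O(R^5)\,,
\end{equation}
with all derivatives. The first two terms generate the Atiyah-Hitchin metric. A rescaling of $\eta$ by $1+O(R^3)$ maps $N_R$ to $N_0$ and changes the forms (\ref{GLT}) by $O(R^3)$. The map $\iota$ is bounded and holomorphic on polydiscs whose radius is independent of $R$, so its derivatives are bounded. The lower bound on the volume form keeps its Jacobian away from zero. This proves (C).

The third term in (\ref{Fexp}) is also the leading change of the K\"ahler potential at fixed $z$ and $u$. The $SO(3)$ symmetry of $F$ is therefore first broken at order $R^3$, and the vacuum angle does not appear at any order in $R$.

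\paragraph{}
The instanton content can be made explicit. An $SO(3)$ rotation of $\z$ brings any real $\eta$ with simple zeros to the form $\varrho^2\big[1-\frac14k'^2(\z+\z^{-1})^2\big]$, with $\varrho>0$ and $0<k'<1$. The differential $d\z/(\z\sqrt\eta)$ is invariant under rotations, and its real period is $4K(k)/\varrho$. Here $K$ is the complete elliptic integral and $k^2+k'^2=1$. The constraint $F_w=0$ is therefore
\begin{equation}\label{constraint}
K(k)=2\varrho\left(\mu-\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}\,R^{2j+1}\,[\eta^j]_0\right),
\end{equation}
where $[\eta^j]_0$ is computed before the rotation. At $R=0$ this identifies the usual radial variable $2K(k)$ of the Atiyah-Hitchin metric with $4\pi\varrho/e^2$. The expansion in $k'^2$ is the monopole and anti-monopole series studied in \cite{HP}, all of whose terms thus follow from (\ref{GMN}).

\paragraph{}
As a check, we recover the one-loop determinant of \cite{CDP} from (\ref{constraint}). For large $S$, (\ref{etahat}) gives $\eta\approx q^2$ and $\varrho\approx M$, while $K(k)\approx\log(4/k')$. Laplace's integral for the Legendre polynomials gives $[q^{2j}]_0=M^{2j}P_{2j}(x_3/M)$. Up to a relative error exponentially small in $S$, the weight of one monopole is then
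\begin{equation}\label{weight}
\frac{k'^2}{16}=\exp\left(-\frac{4\pi M}{e^2}+4\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}\,(RM)^{2j+1}P_{2j}\Big(\frac{x_3}M\Big)\right).
\end{equation}
At $\theta_e=0$, the determinant computed from field theory in \cite{CDP} is
\[
\log{\cal D}=\frac4\pi\int_0^\infty\frac{dt}{\cosh t}\,\log\big(1-e^{-\eps\cosh t}\big)\,.
\]
Its derivative with respect to $\eps$ is $\frac4\pi\sum_{n\geq1}K_0(n\eps)$, and ${\cal D}/(2\eps)^2\to1$ as $\eps\to0$. Summing the Bessel functions with eq.\ (8.526-1) of \cite{GR} and integrating, we find
\[
\log\frac{\cal D}{(2\eps)^2}=\frac{2\eps}\pi\left(\gamma_E+\log\frac\eps{4\pi}-1\right)+4\sum_{j\geq1}\frac{\zeta(2j+1)}{2j+1}\,(R|a|)^{2j+1}P_{2j}(0)\,.
\]
With the one-loop value $S=\frac{2\eps}\pi(\log|a/\Lambda|-1)$, the combination $e^{-S}{\cal D}/(2\eps)^2$ is exactly the right-hand side of (\ref{weight}) at $x_3=0$. Since $P_{2j}(0)\neq0$, the semiclassical determinant independently confirms every coefficient of the function $G$ in (\ref{G}).

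\end{document}
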